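\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hf}{\tfrac12}
\newcommand{\ov}{\overline}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Closed forms for weighted second and fourth moments]{Closed forms for weighted second and fourth moments of Dirichlet $L$-functions on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darses, Ringeling and Royer evaluated the moments of the measure $|L(\frac12+it,\chi)|^2dt/\cosh(\pi t)$ in closed form for primitive $\chi$. We extend their formula to any two periodic sequences, hence to all characters and all rational twists. We then obtain finite formulas for products of four $L$-functions. For two characters of opposite parity, every moment of $|L(\frac12+it,\chi_1)L(\frac12+it,\chi_2)|^2dt/\cosh(\pi t)$ is given by central values of Rankin--Cohen brackets. For two nonprincipal characters of equal parity, and in particular for $|L(\frac12+it,\chi)|^4$, we prove a finite formula in periods of holomorphic cusp forms, with weights built from the second derivative of the Riemann--Siegel phase. For the odd character modulo $3$, the first of these fourth moments equals $\Gamma(\frac13)^9/(1152\sqrt3\,\pi^2)$.
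\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Throughout, $e(z)=e^{2\pi iz}$, $\psi=\Gamma'/\Gamma$, $\gamma$ is Euler's constant and $B_k(\cdot)$ is the $k$th Bernoulli polynomial. The non-central Stirling numbers are defined by
$\sum_N S_x(N,k)u^N/N!=e^{-xu}(e^u-1)^k/k!$.
For a periodic function $f$ on $\Z$ we put $L(s,f)=\sum_{n\ge1}f(n)n^{-s}$, and we let $\mu_f$ be the mean of $f$. For a modular form $F=\sum_{n\ge0}a_ne(nz)$ we put $L(s,F)=\sum_{n\ge1}a_nn^{-s}$.

Darses, Ringeling and Royer \cite[Theorem 1.1]{DRR} gave a finite formula for
\[
\int_{-\infty}^\infty \left|L\left(\hf+it,\chi\right)\right|^2\frac{t^N\,dt}{\cosh(\pi t)}
\]
when $\chi$ is primitive of modulus $q>1$. Our first theorem removes every hypothesis on $\chi$. The other two treat products of four $L$-functions.

\begin{theo}\label{th1}
Let $f,g:\Z\to\C$ have period $q\ge1$, and let $N\ge0$. Then
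\begin{multline*}
\frac1{2i^N}\int_{-\infty}^\infty L\left(\hf+it,f\right)L\left(\hf-it,g\right)\frac{t^N\,dt}{\cosh(\pi t)}
=B_N\left(\hf\right)L(0,f*g)+\frac{(2N-\log q)\,\ell(0)-\ell'(0)}{2^N}\\
+\sum_{k=1}^{N+1}\frac{S_{-1/2}(N,k-1)}{qk}\sum_{1\le a,c\le q}T_N(a,c)\,B_k\Big(\frac aq\Big)\,\psi^{(k-1)}\Big(\frac cq\Big),
\end{multline*}
where $(f*g)(r)=\frac1q\sum_{a=1}^qf(a)g(r-a)$ and
\[
T_N(a,c)=f(a)g(c-a)+(-1)^Ng(a)f(c-a),\qquad \ell(s)=\mu_gL(s,f)+(-1)^N\mu_fL(s,g).
\]
\end{theo}

In degree two it is convenient to replace the powers of $t$ by the Bateman polynomials
\[
p_n(s)=\sum_{\nu=0}^n(-1)^\nu\binom n\nu\binom{n+\nu}\nu\frac{(s)_\nu}{\nu!},\qquad (s)_\nu=s(s+1)\cdots(s+\nu-1).
\]
On the line $s=\frac12+it$ one has $p_0=1$, $p_1=-2it$ and $p_2=\frac14-3t^2$. Since $\deg p_n=n$, the polynomial $(it)^N$ is a rational combination of $p_0,\dots,p_N$. Let $P_n$ and $Q_n$ be the Legendre functions of the first and second kind.

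\begin{theo}\label{th2}
Let $F=\sum a_me(mz)$ and $G=\sum b_me(mz)$ be holomorphic modular forms of weight one on $\Gamma_1(M)$. Then, for all $n\ge0$,
\begin{multline*}
\frac12\int_{-\infty}^\infty L\left(\hf+it,F\right)L\left(\hf-it,G\right)\frac{p_n(\frac12+it)\,dt}{\cosh(\pi t)}\\
=L\big(n+1,[F,G]_n\big)+\Big(\Res_{s=0}-\Res_{s=1}\Big)\frac{\pi\,p_n(s)}{\sin(\pi s)}L(s,F)L(1-s,G).
\end{multline*}
Here $[F,G]_n$ is the Rankin--Cohen bracket, the form of weight $2n+2$ whose $r$th coefficient, for $r\ge1$, is $r^n\sum_{m=0}^ra_mb_{r-m}P_n(1-2m/r)$.
\end{theo}

Theorem \ref{th2} applies to $L(s,\chi_1)L(s,\chi_2)$ when $\chi_1$ and $\chi_2$ have opposite parity. For equal parity we change the weight. For $\delta\in\{0,1\}$ let
\[
\theta_\delta(t)=\Im\log\Gamma\Big(\frac{1+2\delta}4+\frac{it}2\Big).
\]
Up to a linear term, this is the Riemann--Siegel phase of the characters with $\chi(-1)=(-1)^\delta$. The weight used so far is $1/\cosh(\pi t)=\frac2\pi(\theta_1'-\theta_0')(t)$, and its role will now be played by $\theta_\delta''$. For $j\ge1$ define
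\[
W_j(t)=p_j\left(\hf+it\right)\theta_\delta''(t)-\text{(polynomial in $t$)},
\]
the polynomial being the unique one for which $W_j(t)\to0$ as $t\to\pm\infty$. For instance $W_1(t)=-2i\big(t\theta_\delta''(t)-\frac12\big)$. We shall see that $W_j(t)=O(|t|^{-j-1})$.

\begin{theo}\label{th3}
Let $\chi_1,\chi_2$ be nonprincipal characters modulo $q_1,q_2$, primitive or not, with $\chi_1(-1)=\chi_2(-1)=(-1)^\delta$. Write $L(s,\chi_1)L(s,\chi_2)=\sum_{n\ge1}\lambda(n)n^{-s}$ and put $\lambda(-n)=(-1)^\delta\lambda(n)$. For $j,r\ge1$ set
\[
A_j(r)=r^j\sum_{\substack{m,n\in\Z\setminus\{0\}\\ m-n=r}}\lambda(m)\ov{\lambda(n)}\,Q_j\Big(\frac{m+n}r\Big).
\]
\begin{itemize}
\item[(i)] The series $\Phi_j(z)=\sum_{r\ge1}A_j(r)e(rz)$ is a cusp form of weight $2j+2$ on $\Gamma_0(q_1q_2)$.
\item[(ii)] We have
\[
\int_{-\infty}^\infty\left|L\left(\hf+it,\chi_1\right)L\left(\hf+it,\chi_2\right)\right|^2W_j(t)\,dt=(-1)^{j+1}i\pi\,L(j+1,\Phi_j).
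\]
\item[(iii)] Each $A_j(r)$ is a finite sum of products of periods:
\[
A_j(r)=\frac{\pi r^j}{2^{2j+3}}\binom{2j}j\sum_{h}\frac{\Pi(h)}{\|h\|^2}\sum_{\alpha\in\mathscr M_r/\Gamma(q)}\chi[\alpha]\,\ov{\Pi(h|\alpha^{-1})},\qquad \Pi(h)=\int_0^\infty h(iy)y^jdy.
\]
Here $q=\operatorname{lcm}(q_1,q_2)$, $h$ runs over an orthogonal basis of $S_{2j+2}(\Gamma(q))$, $\mathscr M_r$ is the set of integer matrices $\alpha=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $r$, and $\chi[\alpha]=\chi_1(a)\chi_2(d)\ov{\chi_1(b)\chi_2(c)}$.
\end{itemize}
\end{theo}

Some comments on the statements:
\begin{enumerate}
\item All terms in Theorem \ref{th1} are finite sums, because
\[
L(0,f)=-\sum_{a=1}^qf(a)B_1\Big(\frac aq\Big),\qquad L'(0,f)=\sum_{a=1}^qf(a)\log\frac{\Gamma(a/q)}{\sqrt{2\pi}}-L(0,f)\log q .
\]
If $P$ is a Dirichlet polynomial, then $P(s)L(s,f)$ again has periodic coefficients. So the theorem covers twists by $x^{it}$ with $x\in\Q_{>0}$, and arbitrary mollifiers. We recover the formula of \cite{DRR} in Section \ref{sec-recover}.

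\item Let $\chi_1,\chi_2$ be any characters with $\chi_1\chi_2$ odd. Then $L(s,\chi_1)L(s,\chi_2)=L(s,F)$ for a weight one Eisenstein series $F$. For primitive characters see \cite[\S4.7]{Miy}; in general, take a linear combination of the forms $F(dz)$. With $G(z)=\ov{F(-\ov z)}$, Theorem \ref{th2} evaluates
\[
\int_{-\infty}^\infty\left|L\left(\hf+it,\chi_1\right)L\left(\hf+it,\chi_2\right)\right|^2\frac{t^N\,dt}{\cosh(\pi t)}\qquad\text{for every }N\ge0.
\]
For $n\ge1$, the number $L(n+1,[F,G]_n)$ is then a finite combination, with algebraic coefficients, of central values of newforms. Proposition \ref{prop-weight} extends Theorem \ref{th2} to every weight.

\item Theorem \ref{th3} is also a finite formula. Let $(e_r)_{r\in\mathscr R}$ be the reduced echelon basis of $S_{2j+2}(\Gamma_0(q_1q_2))$, indexed by leading exponents. Then $L(j+1,\Phi_j)=\sum_{r\in\mathscr R}A_j(r)L(j+1,e_r)$, and each $A_j(r)$ is given by (iii).
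\end{enumerate}

\subsection{What do these identities add, and what is left open?}

\begin{enumerate}
\item They give {\em explicit evaluations of fourth-order integrals on the critical line}. Let $\chi_3$ and $\chi_4$ be the odd characters modulo $3$ and $4$. We show in Section \ref{sec-ex} that
\begin{align}
\int_{-\infty}^\infty\left|\zeta\left(\hf+it\right)L\left(\hf+it,\chi_4\right)\right|^2\frac{dt}{\cosh(\pi t)}&=\pi\log\frac{\Gamma(\frac14)^2}{2\pi}-\frac{\pi\gamma}2-\log2=0.71918\ldots,\label{ex4}\\
\int_{-\infty}^\infty\left|L\left(\hf+it,\chi_3\right)\right|^4\Big(t\theta_1''(t)-\frac12\Big)dt&=\frac{\Gamma(\frac13)^9}{1152\sqrt3\,\pi^2}=0.3608\ldots.\label{ex3}
\end{align}
\item The measure $|L(\frac12+it,F)|^2dt/\cosh(\pi t)$ has an exponential moment, so it is {\em determined by its moments}. The characterization of $|L(\frac12+it,\chi)|$ in \cite{DRR} therefore extends to all weight one forms, and in particular to the Dedekind zeta functions of imaginary quadratic fields.
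\item We do {\em not} obtain a finite formula for $|L(\frac12+it,\chi)|^4$ against the weight $t^N/\cosh(\pi t)$ itself. The weights $W_j$ decay only polynomially and need not have constant sign. Principal characters are allowed in Theorems \ref{th1} and \ref{th2}, but not in Theorem \ref{th3}.
\end{enumerate}

\subsection{Previous works and main ideas}

\subsubsection{Mean squares}
The moments for $\zeta$ are due to Darses and Hillion \cite{DH24}. Both that formula and the one in \cite{DRR} are closely tied to the period functions of Bettin and Conrey \cite{BC}. For $N=0$, rational twists are known for $\zeta$ \cite{BC,DH21}, and Darses and Hillion recently obtained them for $\chi_4$ \cite{DH26}. Theorem \ref{th1} evaluates all these integrals. We do not use period functions, and so we need neither Gauss sums nor a functional equation. We introduce a second complex variable $w$, open both Dirichlet series, and group the terms according to $m+n$.

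\subsubsection{Fourth moments}
Motohashi's formula \cite{Mot} expresses a smoothed fourth moment of $\zeta$ as an infinite sum over Maass forms, holomorphic forms and Eisenstein series. Kaneko proved versions for $|L(\frac12+it,\chi)|^4$ and for $|\zeta(\frac12+it)L(\frac12+it,\chi)|^2$ \cite{Kan1,Kan2}. Theorems \ref{th2} and \ref{th3} are identities of this type in which only finitely many holomorphic forms occur.

The closest result that we know is Frolenkov's \cite{Fro}. It writes the cubic moment of the level one forms of a fixed weight in terms of the fourth moment of $\zeta$ weighted by a ${}_3F_2$. Read backwards, it is a counterpart of Theorem \ref{th3} for $\zeta$. See Petrow \cite{Pet} for a related formula with quadratic twists. On the line $\Re s=1$, Raghava \cite{Rag} has evaluated some fourth moments of the quadratic $L$-functions of conductor $8$ by means of modular forms.

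\subsubsection{Modular tools}
For Theorem \ref{th2}, we choose the polynomial weight so that grouping by $m+n$ produces a Rankin--Cohen bracket \cite{Coh}. The underlying link with Hahn polynomials is classical in representation theory; see \cite{KV}. For Theorem \ref{th3}, the bracket is replaced by the holomorphic projection \cite{GZ} of a product of Maass Eisenstein series. In level one, the appearance of cusp forms in divisor sums weighted by $Q_j$ is due to Fedosova, Klinger-Logan and Radchenko \cite{FKR}, who use this method. Part (iii) uses Cohen's kernel for periods, as in Kohnen and Zagier \cite{KZ}. It remains to identify the weight on the critical line and to continue the identity to the central point, which we do with Bochner's tube theorem.

\subsection{Further notation}

We write $\C'=\C\setminus(-\infty,0]$, and $\int_{(c)}$ for integration along $\Re s=c$. For $u\notin[-1,1]$,
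\begin{equation}\label{defQ}
Q_j(u)=\frac12\int_{-1}^1\frac{P_j(v)}{u-v}\,dv=\frac1{2^{j+1}}\int_{-1}^1\frac{(1-v^2)^j}{(u-v)^{j+1}}\,dv .
\end{equation}
On $(-1,1)$, $Q_j$ denotes the mean of the two boundary values. Thus $Q_j(-u)=(-1)^{j+1}Q_j(u)$, the singularities at $\pm1$ are logarithmic, and $u^{j+1}Q_j(u)$ is analytic at infinity.

In weight $2k$ we put $(h|\alpha)(z)=(\det\alpha)^k(cz+d)^{-2k}h(\alpha z)$. Petersson products $\langle h_1,h_2\rangle=\int h_1\ov{h_2}\,y^{2k-2}dx\,dy$ are taken over a fundamental domain, without normalization.

\subsection{Outline}
Section \ref{sec-tools} computes the Mellin transforms that we need. Sections \ref{sec-1}, \ref{sec-2} and \ref{sec-3} prove the three theorems in order, and Section \ref{sec-ex} works out examples.

\section{The kernels, their Mellin transforms and a continuation lemma}\label{sec-tools}

\subsection{Legendre functions and Bateman polynomials}

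Recall the two expansions
\[
P_j\Big(\frac{1-y}{1+y}\Big)=\sum_\nu(-1)^\nu\binom j\nu\binom{j+\nu}\nu\Big(\frac y{1+y}\Big)^\nu=\frac1{(1+y)^j}\sum_\nu(-1)^\nu\binom j\nu^2y^\nu .
\]
By Euler's beta integral they give, for $0<\Re s<1$,
\begin{equation}\label{bateman}
\int_0^\infty P_j\Big(\frac{1-y}{1+y}\Big)\frac{y^{s-1}dy}{1+y}=\frac{\pi\,p_j(s)}{\sin(\pi s)},\qquad
p_j(s)=\frac1{j!}\sum_{\nu=0}^j(-1)^\nu\binom j\nu^2(s)_\nu(1-s)_{j-\nu}.
\end{equation}

\begin{lemm}\label{lem-R}
Let $j\ge0$, $k=j+1$, and $R_j(x)=\frac2{1-x}Q_j\big(\frac{1+x}{1-x}\big)$ for $x\in\C'$. Then, for $0<c<k$,
\begin{align}
\frac{R_j(x)}{(1-x)^j}&=\int_0^\infty\frac{y^{k-1}dy}{(1+y)^k(x+y)^k}=\frac1{2\pi i}\int_{(c)}\frac{\Gamma(s)^2\Gamma(k-s)^2}{\Gamma(k)^2}x^{-s}ds,\label{R1}\\
R_j(x)&=\frac1{2\pi i}\int_{(1/2)}\frac{\pi^2p_j(s)}{\sin^2(\pi s)}x^{-s}ds=p_j(-x\partial_x)R_0(x).\label{R2}
\end{align}
\end{lemm}

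\begin{proof}
Substitute $y=(1-v)/(1+v)$ in the two integrals \eqref{defQ}. The second gives the first equality in \eqref{R1}. The first gives
\[
R_j(x)=\int_0^\infty P_j\Big(\frac{1-y}{1+y}\Big)\frac{dy}{(1+y)(x+y)}.
\]
Take Mellin transforms in $x$, using the beta integral and \eqref{bateman}, and invert.
\end{proof}

Both contour integrals converge for $|\arg x|<2\pi$. They therefore also give the boundary values on the negative axis.

\subsection{The weights $W_j$}

Fix $\delta\in\{0,1\}$. For $m,n>0$ put
\[
\mathscr K_{j,w}(m,n)=\frac1{|m-n|^w}Q_j\Big(\frac{m+n}{m-n}\Big)+\frac{(-1)^\delta}{(m+n)^w}Q_j\Big(\frac{m-n}{m+n}\Big),
\]
where the first term is $0$ if $m=n$. This kernel is homogeneous of degree $-w$. Set
\[
\mathscr H_j(s,w)=\int_0^\infty\mathscr K_{j,w}(x,1)x^{s-1}dx.
\]

\begin{lemm}\label{lem-W}
Let $j\ge1$ and $\frac12<\Re w<j+1$. Then $\mathscr K_{j,w}(\cdot,1)$ is continuous on $(0,\infty)$, and
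\[
\mathscr H_j\left(\hf+it,w\right)\ll(1+|t|)^{\Re w-j-2}
\]
locally uniformly in $w$. Moreover $\mathscr H_j(\frac12+it,1)=2i(-1)^jW_j(t)$.
\end{lemm}

\begin{proof}
The function $v\mapsto e^{v/2}\mathscr K_{j,w}(e^v,1)$ is smooth for $v\ne0$, and it decays exponentially at $\pm\infty$ together with all its derivatives. Near $0$ it is a smooth function plus $(\sgn v)^{j+1}|v|^{j+1-w}$ times a smooth function. This gives the continuity. The bound follows on splitting the Fourier integral smoothly at $|v|\asymp1/|t|$ and integrating by parts.

Now take $w=1$. For $x\ne1$ we have
\[
\mathscr K_{j,1}(x,1)=\frac{(-1)^{j+1}}2\Big(\sgn(1-x)R_j(x)+(-1)^\delta R_j(-x)\Big),
\]
where $R_j(-x)$ is the mean of the two boundary values. By \eqref{R2},
\[
\mathscr K_{j,1}(x,1)=(-1)^jp_j(-x\partial_x)\mathscr K_{0,1}(x,1)\qquad(x\ne1).
\]
Integrate by parts on $(0,1)$ and on $(1,\infty)$. The boundary terms at $x=1$ are polynomials in $s$, so $\mathscr H_j(s,1)-(-1)^jp_j(s)\mathscr H_0(s,1)$ is a polynomial.

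Finally, $\mathscr K_{0,1}(x,1)=\frac12\big(\frac1{|x-1|}+\frac{(-1)^\delta}{x+1}\big)\log x$. Expanding in geometric series on each of the two intervals, we find
\[
\mathscr H_0(s,1)=\frac14\psi'\Big(\frac{1-s+\delta}2\Big)-\frac14\psi'\Big(\frac{s+\delta}2\Big)=2i\,\theta_\delta''(t),\qquad s=\hf+it .
\]
Since $\mathscr H_j(\frac12+it,1)\to0$ as $t\to\pm\infty$, the polynomial is the one that defines $W_j$.
\end{proof}

\subsection{Continuation to the central point}

\begin{lemm}\label{lem-cont}
Let $\kappa>0$. Let $U,V$ be meromorphic on $\C$ and exponentially decaying in vertical strips, with no pole in $\Re s>0$ except possibly a simple one at $\kappa$. Let $P$ be a polynomial in two variables, and put $\mathscr I(s,w)=U(s)V(w-s)P(s,w)$. Then
\[
J(w)=\frac1{2\pi i}\int_{(\Re w/2)}\mathscr I(s,w)\,ds,\qquad \Re w>2\kappa,
\]
continues meromorphically to $\Re w>3\kappa/4$. For $w\neq\kappa$ close to $\kappa$,
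\[
J(w)=\frac1{2\pi i}\int_{(\kappa/2)}\mathscr I(s,w)\,ds+\Big(\Res_{s=\kappa}-\Res_{s=w-\kappa}\Big)\mathscr I(s,w).
\]
\end{lemm}

\begin{proof}
Move the line to $\Re s=\kappa/2$, crossing $s=\kappa$. The new integral is holomorphic for $\Re w>3\kappa/2$. For $3\kappa/2<\Re w<7\kappa/4$, move the line to $\Re s=3\kappa/4$, crossing $s=w-\kappa$. The resulting integral is holomorphic for $3\kappa/4<\Re w<7\kappa/4$, and both residues are meromorphic in $w$. For $w$ near $\kappa$, the line can be moved back to $\kappa/2$ without meeting a pole.
\end{proof}

We shall also use Barnes' form of the beta integral: for $m,n>0$ and $0<c<\Re w$,
\begin{equation}\label{barnes}
\frac1{2\pi i}\int_{(c)}\Gamma(s)\Gamma(w-s)m^{-s}n^{s-w}ds=\frac{\Gamma(w)}{(m+n)^w}.
\end{equation}

\section{Proof of Theorem \ref{th1}}\label{sec-1}

\subsection{The general formula}

We start with an exact Euler--Maclaurin formula.

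\begin{lemm}\label{lem-EM}
Let $\phi$ be periodic, let $P$ be a polynomial, and let $r\ge1$. Then
\[
\sum_{0<m<r}\phi(m)P(m)=\mu_\phi\int_0^rP+\sum_{j\ge0}\frac{P^{(j)}(0)L(-j,\phi)+(-1)^jP^{(j)}(r)L\big(-j,\phi(r-\cdot)\big)}{j!}.
\]
\end{lemm}

\begin{proof}
The series $\Lambda_\phi(x)=\sum_{m\ge1}\phi(m)e^{mx}$ is a rational function of $e^x$. Its Laurent expansion at $0$ is $-\mu_\phi/x+\sum_jL(-j,\phi)x^j/j!$. The series $\sum_{m\ge r}\phi(m)e^{mx}$ and $-\sum_{m<r}\phi(m)e^{mx}$ define the same rational function. Hence
\[
\sum_{0<m<r}\phi(m)e^{mx}=\Lambda_\phi(x)+e^{rx}\Lambda_{\phi(r-\cdot)}(-x).
\]
The two polar terms add up to $\mu_\phi\int_0^re^{mx}dm$. Now apply $P(\partial_x)$ at $x=0$.
\end{proof}

We use Lemma \ref{lem-cont} with $\kappa=1$ and
\[
\mathscr I(s,w)=\Gamma(s)L(s,f)\,\Gamma(w-s)L(w-s,g)\Big(\frac w2-s\Big)^N .
\]
Let $\Re w>2$. Apply \eqref{barnes} with $me^{u/2}$ and $ne^{-u/2}$ in place of $m$ and $n$, and differentiate $N$ times at $u=0$. Grouping the terms by $r=m+n$, we get
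\[
J(w)=\Gamma(w)\sum_{r\ge1}\sum_{0<m<r}f(m)g(r-m)\mathscr P_r(m),\qquad
\mathscr P_r(m)=\partial_u^N\big(me^{u/2}+(r-m)e^{-u/2}\big)^{-w}\Big|_{u=0}.
\]
The function being differentiated equals $e^{wu/2}(r+m(e^u-1))^{-w}$. The binomial series therefore gives
\[
\mathscr P_r(m)=\sum_{j=0}^N(-1)^j(w)_j\,S_{-w/2}(N,j)\,\frac{m^j}{r^{w+j}} .
\]
We also have $\mathscr P_r(r-m)=(-1)^N\mathscr P_r(m)$, and
\[
\int_0^r\mathscr P_r=r^{1-w}\beta_N(w),\qquad\beta_N(w)=\partial_u^N\frac{\sinh((w-1)u/2)}{(w-1)\sinh(u/2)}\bigg|_{u=0}.
\]
Note that $\beta_N(1)=B_N(\frac12)$.

Apply Lemma \ref{lem-EM} to $\phi(m)=f(m)g(r-m)$, whose mean is $(f*g)(r)$. Use the formula $L(1-k,\phi)=-\frac{q^{k-1}}k\sum_{a=1}^q\phi(a)B_k(a/q)$, and sum over $r$ in classes $c$ modulo $q$. In terms of the Hurwitz zeta function, the result is
\begin{multline}\label{Jw}
J(w)=\Gamma(w)\beta_N(w)L(w-1,f*g)\\
+\sum_{k=1}^{N+1}\frac{(-1)^k\Gamma(w+k-1)}{q^wk}S_{-w/2}(N,k-1)\sum_{1\le a,c\le q}T_N(a,c)B_k\Big(\frac aq\Big)\zeta\Big(w+k-1,\frac cq\Big).
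\end{multline}

We now let $w\to1$. For $k\ge2$ we have $(-1)^k\Gamma(k)\zeta(k,x)=\psi^{(k-1)}(x)$. For $k=1$ we have $-\zeta(w,x)=-\frac1{w-1}+\psi(x)+o(1)$, together with
\[
S_{-w/2}(N,0)=(w/2)^N,\qquad \sum_{a,c}T_N(a,c)B_1(a/q)=-q\,\ell(0).
\]
So the pole of $\zeta(w,x)$ contributes
\begin{equation}\label{pole1}
q^{1-w}\Big(\frac w2\Big)^N\frac{\Gamma(w)\ell(0)}{w-1}=\frac{\ell(0)}{2^N}\Big(\frac1{w-1}+N-\gamma-\log q\Big)+o(1).
\end{equation}
On the other hand, the residue terms in Lemma \ref{lem-cont} add up to
\begin{equation}\label{pole2}
\Big(1-\frac w2\Big)^N\Gamma(w-1)\ell(w-1)=\frac{\ell(0)}{2^N}\Big(\frac1{w-1}-N-\gamma\Big)+\frac{\ell'(0)}{2^N}+o(1).
\end{equation}
At $w=1$, the term $\frac1{2\pi i}\int_{(1/2)}\mathscr I(s,w)\,ds$ in that lemma is the left side of Theorem \ref{th1}, because $|\Gamma(\frac12+it)|^2=\pi/\cosh(\pi t)$. Subtracting \eqref{pole2} from \eqref{Jw} and using \eqref{pole1} proves the theorem. \qed

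\subsection{The primitive case}\label{sec-recover}

Suppose that $f$ and $g$ have mean zero, vanish at $0$, and are both even or both odd. Then $\ell=0$, and the terms with $a=q$ vanish. The substitution $(a,c)\mapsto(-a,-c)$ modulo $q$ fixes $T_N$ and multiplies $B_k(a/q)$ by $(-1)^k$. So we may replace $\psi^{(k-1)}(c/q)$ by $\frac12(-q)^k(k-1)!\,Z_k(c)$, where
\[
Z_k(c)=\sum_{0\ne r\equiv c\ (q)}r^{-k}\ \in\ \pi^k\,\ov\Q,
\]
summed symmetrically when $k=1$. In particular, for any two nonprincipal characters of equal parity, the moment is a polynomial in $\pi$ with algebraic coefficients.

Now let $f=\chi$ be primitive with $q>1$, and let $g=\ov\chi$. Then $f*g$ is $\chi(-1)/q$ times the Ramanujan sum, so $L(0,f*g)=-\chi(-1)\varphi(q)/(2q)$. Expand $\ov\chi(c-a)$ by Gauss sums and use the Fourier series of $B_k$. This gives
\[
\sum_{c=1}^q\ov\chi(c-a)Z_k(c)=-\frac{(-2\pi i)^k}{k!}\,\frac{\tau(\ov\chi)}q\sum_{b=1}^q\chi(b)B_k\Big(\frac bq\Big)e\Big(\frac{ab}q\Big).
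\]
Inserting this identity, and the same one with $\chi$ and $\ov\chi$ exchanged, yields \cite[Theorem 1.1]{DRR}.

\section{Proof of Theorem \ref{th2}}\label{sec-2}

Let $F=\sum a_me(mz)$ and $G=\sum b_me(mz)$ have integer weight $\kappa\ge1$ on $\Gamma_1(M)$. Put $c_\nu=(-1)^\nu\binom{n+\kappa-1}{n-\nu}\binom{n+\kappa-1}\nu$. By \cite{Coh}, the bracket
\[
[F,G]_n=\sum_{m,m'\ge0}a_mb_{m'}\sum_{\nu=0}^nc_\nu\,m^\nu m'^{\,n-\nu}\,e\big((m+m')z\big)
\]
is a modular form of weight $2\kappa+2n$, cuspidal if $n\ge1$. By Hecke's theory, $\Gamma(s)L(s,F)$ has at most simple poles at $0$ and $\kappa$, and $L(0,F)=-a_0$. Set
\[
\mathscr I(s,w)=\Gamma(s)L(s,F)\,\Gamma(w-s)L(w-s,G)\,\frac1{n!}\sum_{\nu=0}^nc_\nu(s)_\nu(w-s)_{n-\nu}.
\]

\begin{prop}\label{prop-weight}
For all $n\ge0$,
\[
\frac1{2\pi i}\int_{(\kappa/2)}\mathscr I(s,\kappa)\,ds=\frac{\Gamma(\kappa+n)}{n!}L\big(\kappa+n,[F,G]_n\big)+\Big(\Res_{s=0}-\Res_{s=\kappa}\Big)\mathscr I(s,\kappa).
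\]
\end{prop}

\begin{proof}
Let $\Re w$ be large, and let $J(w)$ be as in Lemma \ref{lem-cont}. Apply \eqref{barnes} with $(s+\nu,w+n)$ in place of $(s,w)$. This gives
\[
J(w)=\frac{\Gamma(w+n)}{n!}\sum_{m,m'\ge1}a_mb_{m'}\sum_{\nu=0}^n\frac{c_\nu m^\nu m'^{\,n-\nu}}{(m+m')^{w+n}}.
\]
This is $\frac{\Gamma(w+n)}{n!}L(w+n,[F,G]_n)$ without the terms with $mm'=0$. The missing terms with $m=0$ sum to
\[
\frac{\Gamma(w+n)}{n!}\,c_0\,a_0\,L(w,G)=-\Res_{s=0}\mathscr I(s,w).
\]
In the same way, those with $m'=0$ sum to $\Res_{s=w}\mathscr I(s,w)$. By Lemma \ref{lem-cont}, for $w\ne\kappa$ close to $\kappa$,
\begin{multline*}
\frac{\Gamma(w+n)}{n!}L\big(w+n,[F,G]_n\big)=\frac1{2\pi i}\int_{(\kappa/2)}\mathscr I(s,w)\,ds\\
+\Big(\Res_{s=\kappa}+\Res_{s=w}-\Res_{s=0}-\Res_{s=w-\kappa}\Big)\mathscr I(s,w).
\end{multline*}
The first two residues together are an integral over the circle $|s-\kappa|=\frac14$, and the last two an integral over $|s|=\frac14$. Both integrals are continuous at $w=\kappa$, and so is the left side. Let $w\to\kappa$.
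\end{proof}

For $\kappa=1$, formula \eqref{bateman} gives $\mathscr I(s,1)=\frac{\pi p_n(s)}{\sin(\pi s)}L(s,F)L(1-s,G)$. The second expansion of $P_n$ in Section \ref{sec-tools} gives the stated coefficients of $[F,G]_n$. This proves Theorem \ref{th2}. \qed

\section{Proof of Theorem \ref{th3}}\label{sec-3}

In this section $k=j+1\ge2$. We write $D(s)=L(s,\chi_1)L(s,\chi_2)$ and $D^*(s)=\ov{D(\ov s)}$; both functions are entire. Since $\lambda(n)\ll|n|^\varepsilon$ and $Q_j(u)\ll|u|^{-k}$ at infinity, the series $A_j(r)$ converges absolutely.

\subsection{Modularity: proof of (i)}

Consider
\[
E(z)=\sqrt y\sum_{n\ne0}\lambda(n)K_0(2\pi|n|y)e(nx),\qquad z=x+iy.
\]
For primitive $\chi_1,\chi_2$, this is a constant multiple of the completed Eisenstein series attached to the two characters, at the centre of symmetry \cite[\S\S3--4]{You}. It has weight $0$ on $\Gamma_0(q_1q_2)$, with a unitary character. The same holds in general. Indeed, if $q_1^*,q_2^*$ are the conductors, then $E$ is a combination of the primitive series evaluated at $dz$, with $dq_1^*q_2^*\mid q_1q_2$.

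The iterated Maass--Shimura operator
\[
\mathscr D_k=y^{-2k}(y^2\partial_z)^k=y^{1-k}\partial_z^k\,y^{k-1}
\]
raises the weight from $0$ to $2k$. So $\Psi=\ov E\cdot\mathscr D_kE$ has weight $2k$ and trivial character on $\Gamma_0(q_1q_2)$.

The $n$th Fourier coefficients of $E$ and of $y^k\mathscr D_kE$ are $O(y^{1/2-\varepsilon}|n|^\varepsilon e^{-|n|y})$. By Parseval's identity and the Cauchy--Schwarz inequality, $\int_0^1|\Psi|\,dx\ll y^{-k-\varepsilon}$. The same bound holds for the series of absolute values that gives any one Fourier coefficient of $\Psi$. As $k\ge2$, the inner product of $\Psi$ with the $r$th Poincar\'e series converges absolutely and may be unfolded term by term.

The Poincar\'e series span $S_{2k}(\Gamma_0(q_1q_2))$. Hence there is a cusp form having the same inner products with them as $\Psi$. Up to a nonzero factor depending only on $k$, its $r$th coefficient is
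\begin{equation}\label{coef}
r^{2k-1}\sum_{m-n=r}\lambda(m)\ov{\lambda(n)}\,T(m,n),\qquad
T(m,n)=\int_0^\infty\big(y^{k-\frac12}g_m(y)\big)^{(k)}y^{k-\frac12}g_{-n}(y)\,dy,
\end{equation}
where $g_m(y)=K_0(2\pi|m|y)e^{-2\pi my}$. Here we used that $\partial_z$ acts on the $m$th Fourier coefficient as $\frac1{2i}e^{2\pi my}\partial_ye^{-2\pi my}$.

\begin{lemm}
For nonzero $m,n$ with $r=m-n>0$,
\[
T(m,n)=\frac{2(-1)^k\Gamma(k)^2}{(4\pi r)^k}\,Q_j\Big(\frac{m+n}r\Big).
\]
\end{lemm}

\begin{proof}
The classical Mellin transforms of $e^{\mp y}K_0(y)$ \cite[\S6.8]{Erd} read
\[
\int_0^\infty g_m(y)y^{s-1}dy=\frac{\sqrt\pi\,\Gamma(s)^2}{\Gamma(s+\frac12)}\,\frac{\xi_m(s)}{(4\pi|m|)^s}.
\]
Here $\xi_m(s)=1$ and $\Re s>0$ if $m>0$, while $\xi_m(s)=1/\cos(\pi s)$ and $0<\Re s<\frac12$ if $m<0$. At least one of $m$ and $-n$ is positive. So there is $c\in(0,k)$ such that $c$ lies in the strip of $g_m$ and $k-c$ in that of $g_{-n}$.

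Insert the inverse Mellin transform of $g_m$ in \eqref{coef}, and use
\[
(y^{k-\frac12-s})^{(k)}=\frac{\Gamma(k+\frac12-s)}{\Gamma(\frac12-s)}\,y^{-\frac12-s}.
\]
The double integral converges absolutely. After integrating in $y$, the reflection formula gives
\[
T(m,n)=\frac{(4\pi|n|)^{-k}}{2\pi i}\int_{(c)}\Gamma(s)^2\Gamma(k-s)^2\,\cos(\pi s)\,\xi_m(s)\,\xi_{-n}(k-s)\Big|\frac mn\Big|^{-s}ds.
\]
The factor $\cos(\pi s)\xi_m(s)\xi_{-n}(k-s)$ equals $(-1)^k$ if $m>n>0$, equals $1$ if $0>m>n$, and equals $\cos(\pi s)$ if $m>0>n$. In the first two cases, apply \eqref{R1} with $x=m/n$. In the third, take the mean of \eqref{R1} at $x=|m/n|e^{\pm i\pi}$. Each case gives the stated value, by the parity of $Q_j$.
\end{proof}

Thus \eqref{coef} is a fixed nonzero multiple of $A_j(r)$, which proves (i).

\subsection{The central value: proof of (ii)}

Define
\[
\mathscr Z(w,\nu)=\sum_{m,n\ge1}\frac{\lambda(m)\ov{\lambda(n)}}{(mn)^\nu}\mathscr K_{j,w}(m,n).
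\]
For $\frac12\le m/n\le2$ and $m\ne n$, the kernel is $O(|m-n|^{k-\Re w}n^{-k}+n^{-\Re w})$. For all other pairs it is $O(\max(m,n)^{\varepsilon-\Re w})$. So the series converges absolutely and locally uniformly in the tube
\[
\mathscr A=\left\{\Re w>\hf,\ \Re\nu>-\tfrac14,\ \Re(w+2\nu)>2\right\}.
\]

Split the sum defining $A_j(r)$ into three ranges. The ranges $m>n>0$ and $0>m>n$ together give the first term of $\mathscr K_{j,w}$, and the range $m>0>n$ gives the second. Hence
\begin{equation}\label{ZL}
\mathscr Z(w,0)=\sum_{r\ge1}\frac{A_j(r)}{r^{w+j}}=L(w+j,\Phi_j),\qquad\Re w>2 .
\end{equation}

Next let $\eta=1/100$ and $\mathscr B=\{|\Re w-1|<\eta,\ \Re\nu>-\eta\}$. By Weyl's bound and convexity, $L(\sigma+it,\chi_1)$ and $L(\sigma+it,\chi_2)$ are $O((1+|t|)^{1/5})$ for $\sigma\ge\frac12-2\eta$. By Lemma \ref{lem-W}, the integrand in
\begin{equation}\label{Zint}
\frac1{2\pi i}\int_{(1/2)}D(s+\nu)D^*(w-s+\nu)\mathscr H_j(s,w)\,ds
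\end{equation}
is therefore $O((1+|t|)^{\eta-6/5})$, locally uniformly on $\mathscr B$. So \eqref{Zint} is holomorphic on $\mathscr B$. When $\Re\nu>1$ we may expand both Dirichlet series, and Mellin inversion shows that \eqref{Zint} equals $\mathscr Z(w,\nu)$. Since $\mathscr A\cap\mathscr B$ is convex, $\mathscr Z$ extends holomorphically to the connected tube $\mathscr A\cup\mathscr B$.

By Bochner's theorem \cite[Theorem 2.5.10]{Hor}, a holomorphic function on a connected open tube extends to its convex hull. Here the hull contains $(1,0)$ and $(3,0)$. Thus $\mathscr Z(w,0)$ is holomorphic near the segment $[1,3]$. The right side of \eqref{ZL} is entire by (i), so \eqref{ZL} persists at $w=1$. With \eqref{Zint} and Lemma \ref{lem-W}, this gives
\[
L(j+1,\Phi_j)=\frac{i(-1)^j}\pi\int_{-\infty}^\infty\left|D\left(\hf+it\right)\right|^2W_j(t)\,dt,
\]
which is (ii).

\subsection{The coefficients: proof of (iii)}

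Put
\[
C_r(z)=\sum_{\alpha\in\mathscr M_r}\chi[\alpha]\,(z^{-k})|\alpha=r^k\sum_{\alpha\in\mathscr M_r}\frac{\chi[\alpha]}{(az+b)^k(cz+d)^k}.
\]
There are $O_r(X^{1+\varepsilon})$ matrices in $\mathscr M_r$ with $(|a|+|b|)(|c|+|d|)\le X$. So the series converges absolutely and uniformly when $x$ is bounded and $y$ is bounded below. Each of its terms tends to $0$ as $y\to\infty$. The same is true of $C_r|\sigma$ for $\sigma\in SL_2(\Z)$. Since $\chi[\alpha]$ depends only on $\alpha$ modulo $q$, we get $C_r\in S_{2k}(\Gamma(q))$. We compute $\Pi(C_r)$ in two ways.

First we integrate term by term. Only matrices with $abcd\neq0$ occur. Put $X=bc/(ad)$ and substitute $v=icy/d$. Then
\[
\int_0^\infty\frac{y^{k-1}dy}{(iay+b)^k(icy+d)^k}=\frac1{(iad)^k}\int_0^{\pm i\infty}\frac{v^{k-1}dv}{(1+v)^k(X+v)^k},\qquad\pm=\sgn(cd).
\]
We have $\frac1{r+1}\le|X|\le r+1$. So the integral of the absolute value is $O_r(|ad|^{-k})$, which justifies the interchange.

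If $X>0$, rotate the ray to the positive axis. By \eqref{R1}, the integral equals
\[
\frac{2}{(ir)^{k}}\,Q_j\Big(\frac{ad+bc}r\Big).
\]
If $X<0$, we get the same expression with one of the two boundary values of $Q_j$, according to the sign of $cd$. The map $(a,d)\mapsto(-a,-d)$ preserves $\chi[\alpha]$ and changes this sign, so only the mean of the two values survives. Finally, $\sum_{ad=m}\chi_1(a)\chi_2(d)=2\lambda(m)$, where $a,d$ run over $\Z$. Therefore
\begin{equation}\label{PiC}
\Pi(C_r)=8\,i^{-k}r^{-j}A_j(r).
\end{equation}

Second, let $h\in S_{2k}(\Gamma(q))$. Since $q\ge3$, we have $-1\notin\Gamma(q)$, and unfolding gives
\[
\langle h,C_r\rangle=\sum_{\alpha\in\mathscr M_r/\Gamma(q)}\ov{\chi[\alpha]}\int_\HH h_\alpha(z)\,\ov z^{\,-k}y^{2k-2}dx\,dy,\qquad h_\alpha=h|\alpha^{-1}.
\]
Write $z=\rho e^{i\vartheta}$. The function $y^k|h_\alpha|$ is bounded, and it decays exponentially in $\Im z$ and in $\Im(-1/z)$. Hence $\int_0^\infty y^k|h_\alpha|\,d\rho/\rho\ll1+|\log\sin\vartheta|$, and the integral over $\HH$ converges absolutely. By Cauchy's theorem, it equals
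\[
\int_0^\pi\sin^{2j}\vartheta\int_0^{e^{i\vartheta}\infty}h_\alpha(z)z^{k-1}dz\,d\vartheta=\frac\pi{4^j}\binom{2j}j\,i^k\,\Pi(h_\alpha).
\]
Now write $C_r=\sum_h\ov{\langle h,C_r\rangle}\,h/\|h\|^2$, apply $\Pi$, and compare with \eqref{PiC}. This proves (iii). \qed

\section{Examples}\label{sec-ex}

\subsection{Mean squares}
For $N=0$, Theorem \ref{th1} gives the value $2\log(2\pi)-2\gamma-1$ for $\zeta$ and the value $\frac23-\frac{2\pi}{9\sqrt3}$ for $\chi_3$. These agree with \cite{DH24} and \cite{DRR}. For the principal character modulo $2$ it gives $\log2-\frac12$.

\subsection{The Gaussian field}
Let $\zeta_K(s)=\zeta(s)L(s,\chi_4)$, and take $F=G=\frac14\sum_{a,b\in\Z}e((a^2+b^2)z)$, so that $L(s,F)=\zeta_K(s)$. By Jacobi's four-square theorem,
\[
L(s,F^2)=\hf(1-4^{1-s})\zeta(s)\zeta(s-1),\qquad L(1,F^2)=-\hf\log2.
\]
Lerch's formula and the functional equation give, as $s\to0$,
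\begin{align*}
\zeta_K(s)&=-\tfrac14+\big(\tfrac14\log(4\pi)-\log\Gamma(\tfrac14)\big)s+O(s^2),\\
\zeta_K(1-s)&=\tfrac\pi4\big(-s^{-1}+2\gamma+\log(4\pi^3)-4\log\Gamma(\tfrac14)\big)+O(s).
\end{align*}
For $n=0$ the two residues in Theorem \ref{th2} are opposite. The one at $0$ is $\frac\pi4\big(2\log\Gamma(\frac14)-\log(2\pi)-\frac\gamma2\big)$. This proves \eqref{ex4}.

\subsection{The fourth moment for $\chi_3$}
Take $\chi_1=\chi_2=\chi_3$ and $j=1$, and let $\omega=e(1/3)$. The space $S_4(\Gamma(3))$ is spanned by $h=\eta(z)^8$. The space $S_4(\Gamma_0(9))$ is spanned by
\[
H(z)=h(3z)=\sum_{\beta\in1+3\Z[\omega]}\beta^3e(|\beta|^2z).
\]
So $\Phi_1=A_1(1)H$, and Theorem \ref{th3}(ii) shows that the left side of \eqref{ex3} equals $-\frac\pi2A_1(1)L(2,H)$.

{\em The periods.} Put $\Pi_\nu=\int_0^\infty h(iy)y^{\nu-1}dy$, so that $\Pi(h)=\Pi_2$. The form $h$ transforms under $SL_2(\Z)$ by a cubic character, with $h(z+1)=\omega h(z)$ and $h(-1/z)=z^4h(z)$. In particular $\Pi_1=\Pi_3$. Integrating $h(z)\,dz$ around the triangle with vertices $0,1,i\infty$ gives $i\Pi_1=-2\ov\omega\,\Pi_2+i\omega\Pi_1$, that is, $\sqrt3\,\Pi_1=2\Pi_2$. Hence
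\[
\rho(X):=\int_0^{i\infty}h(z)(z-X)^2dz=\frac{2i\Pi_2}{\sqrt3}\big(X^2-i\sqrt3X-1\big).
\]
Haberland's formula for $\Gamma(3)$ \cite[Theorem 3.2(a)]{PP} reads
\[
4i\|h\|^2=\big\langle\ov\omega\rho(X+1)-\omega\rho(X-1),\ov\rho(X)\big\rangle,
\]
with the pairing $\langle\sum a_nX^n,\sum b_nX^n\rangle=a_0b_2-\frac12a_1b_1+a_2b_0$. It gives $\|h\|^2=\frac{3\sqrt3}2\Pi_2^2$.

{\em The coefficient $A_1(1)$.} Exactly four classes $\alpha\in SL_2(\Z/3\Z)$ have $\chi[\alpha]\ne0$, namely those with $ad=-1$ and $bc=1$. For these $\chi[\alpha]=-1$. They have order $4$, so they fix $h$. Theorem \ref{th3}(iii) now gives
\[
A_1(1)=\frac\pi{16}\cdot\frac{-4\Pi_2^2}{\|h\|^2}=-\frac\pi{6\sqrt3}.
\]

{\em The central value.} Let $\wp$ be the Weierstrass function of the lattice $\Z[\omega]$. Its invariants are $g_2=0$ and $g_3=\Gamma(\frac13)^{18}/(2\pi)^6$. The $3$-division equation gives $\wp(\frac13)^3=g_3$, so $\wp'(\frac13)=-\sqrt{3g_3}$. Therefore
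\[
L(3,H)=\sum_{\beta\in1+3\Z[\omega]}\beta^{-3}=-\frac{\wp'(1/3)}{54}=\frac{\Gamma(\frac13)^9}{144\sqrt3\,\pi^3}.
\]
The relation $2\Pi_2=\sqrt3\,\Pi_3$ gives $L(2,H)=\frac{3\sqrt3}{2\pi}L(3,H)=\Gamma(\frac13)^9/(96\pi^4)$. This proves \eqref{ex3}.

\end{document}
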